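\documentclass[aps,preprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Universality across a Feshbach resonance and finite range shifts
of three- and four-body Efimov features}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an exact relation between the threshold loss coefficients of identical bosons on the two
sides of a Feshbach resonance. It holds for any number of atoms, given that the zero-range limit
exists and has the usual low-energy expansion for negative scattering length $a$. The relation shows
that collisions of free atoms produce no loss resonance for $a>0$, which excludes this origin for three
of the nine features reported in $^7$Li by Dyke, Pollack, and Hulet. We reanalyze the other six with a
finite range shift fitted to the three-body features alone. The five precisely located features,
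including two tetramer resonances, are reproduced to within 4\%, compared with the 20--30\% found
previously.
\end{abstract}

\maketitle

Identical bosons with a large scattering length $a$ form a ladder of Efimov trimers, whose signatures
in atom loss recur when $a$ is multiplied by $\lambda=e^{\pi/s_0}=22.694$, where $s_0=1.00624$
\cite{Efimov70,Braaten06}. Each trimer is accompanied by two tetramers
\cite{Hammer07,vonStecher09,Deltuva12}. In the zero-range, or universal, theory, one length and one
inelasticity parameter $\eta$ fix all of these features on both sides of a Feshbach resonance. To
test this claim one must know which features the theory predicts in a gas of atoms, and how the range
of the interaction moves them.

Dyke, Pollack, and Hulet \cite{Dyke13} calibrated the 738\,G resonance of $^7$Li by dimer spectroscopy
and assigned scattering lengths to nine loss features observed earlier \cite{Pollack09}. The locations
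followed universal scaling to 20--30\%. Their attempt at a range correction helped for $a<0$ but hurt
for $a>0$. They also left open the origin of three peaks at $a>0$, which lie near the expected
atom-dimer and dimer-dimer resonances.

Subsequent work has refined the two-body calibration \cite{Julienne14} and has produced
coupled-channels calculations for three $^7$Li atoms \cite{Kraats24,Kersbergen26}. The first-order range
corrections to three-body features are known \cite{Ji10,Ji15}. Empirical shifts, chosen separately for
each observable, have been applied to experiments and to larger clusters
\cite{Kievsky13,Garrido13,Gattobigio14}. For tetramers, range corrections have been examined in Cs
\cite{Hadizadeh13}, and effective field theory calculations introduce an additional four-body parameter
at first order \cite{Bazak19,Wu26}. The three peaks at $a>0$ are too narrow to be caused by avalanches
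of secondary collisions \cite{Langmack12}, and a small dimer condensate has been proposed in their
place \cite{Langmack13}. The exact three-body recombination rate has no such peak
\cite{Macek06,Helfrich10,Mora11}. The four-body rate, however, has to our knowledge been calculated only
for $a<0$ \cite{Mehta09,Deltuva12}.

In this paper, we show that the $N$-body loss coefficient for $a>0$ is determined by that for $a<0$,
together with fewer-body quantities. The result, Eq.~(\ref{eqn:poisson}), does not require solving the
$N$-body problem. It implies that universal theory has no atom-dimer or dimer-dimer peak in the
recombination of any number of free atoms. We then show that the discrepancies of the five precisely
located features that remain in Ref.~\cite{Dyke13} are accounted for by a single length, common to
trimers and tetramers. We also give a test of universality that needs no Feshbach parameters.

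We begin by specifying the universal theory. Let $H$ describe the relative motion of $N$ bosons of mass
$m$, with an interaction $C_2v_{ij}$ for each pair and $C_3v_{ijk}$ for each triple. The $v$'s are
positive, short-range operators of rank one in the relative motion of the pair or triple. The couplings
may be complex. Since $1/a$ is a real constant plus a positive multiple of $1/C_2$, the condition
$\im C_2\le0$ is equivalent to $\im a\le0$.

At $1/a=0$ and zero energy, the three-body wave function outside the range of the forces depends on the
hyperradius $\rho$ as
\begin{equation}\label{eqn:bc}
\rho^{-2}\left(\rho^{-is_0}+g\,\rho^{is_0}\right),\qquad |g|=e^{-2\eta}.
\end{equation}
The phase of the reflection amplitude $g$ is the three-body parameter, and $\eta$ represents
recombination to deeply bound dimers \cite{Braaten06}. Because $v_{ijk}$ has rank one, $g$ is a
fractional linear function of $C_3$. Conservation of flux then makes $\im C_3\le0$ equivalent to
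$|g|\le1$. We call $\im a\le0$, $|g|\le1$ (with $a\ne0$) the absorptive domain.

We probe the system through
\begin{equation}\label{eqn:F}
F(a,g;\chi,\psi,E)=\int dX\,\chi(X)\,[(H-E)^{-1}\psi](X),\qquad \im E>0,
\end{equation}
where $X$ denotes the $3(N-1)$ relative coordinates. The wave packets $\chi$ and $\psi$ are Gaussians
multiplied by Bose-symmetric polynomials, and their width is our unit of length. We use two properties
of the theory.

(i) The zero-range limit of $F$ at fixed $a$ and $g$ exists, and is continuous, throughout the
absorptive domain. This is the statement that $N$ bosons are universal, with no further parameter.

(ii) For negative $a$ and $\eta>0$, $F$ has the usual low-energy expansion. With $z=-a$ and
$u=gz^{2is_0}$, this means that
\begin{equation}\label{eqn:expansion}
F\sim\sum_{n\ge0}z^nP_n(\ln z;u),\qquad z\to0^+\ \text{at fixed }u,
\end{equation}
uniformly on each disc $|u|\le u_0<1$. Here $P_0$ is the non-interacting value, and $P_n$ is a
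polynomial in $\ln z$ whose degree is bounded for each $n$. Holding $u$ fixed keeps the position within
the Efimov period unchanged while the packet becomes large compared with $|a|$.

Property (i) is supported by calculations for up to six bosons \cite{Platter04,Deltuva12,Bazak16}.
Property (ii) is the expansion by which threshold scattering constants are defined
\cite{Braaten99,Tan08}. We take both as premises and do not prove them. We assume nothing about
threshold behavior for $a>0$.

In the absorptive domain, $\im\langle\Psi|(E-H)|\Psi\rangle\ge\im E\,\|\Psi\|^2$ for every state
$\Psi$. Hence
\begin{equation}\label{eqn:bound}
|F|\le\|\chi\|\,\|\psi\|/\im E
\end{equation}
for any range of the forces. At nonzero range $F$ is analytic in $a$, $g$, and $E$. By Vitali's theorem
the zero-range limit is therefore analytic in the interior of the domain. It is also analytic in $g$
when $a$ is real, and it obeys the same bound.

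A dilation changes only the range, $a$, and the phase of $g$. In the zero-range limit this gives
\begin{equation}\label{eqn:scaling}
F(a,g;\chi,\psi,E)=b^2F(a/b,\,b^{2is_0}g;\,\chi_b,\psi_b,\,b^2E)
\end{equation}
for $b>0$, where $\psi_b(X)=b^{3(N-1)/2}\psi(bX)$. As in the method of complex scaling
\cite{Balslev71}, the right side is analytic in $b$. The identity thus persists for complex $b$ as long
as the arguments stay inside the absorptive domain, $\im(b^2E)>0$, and the packets remain normalizable.
The last two conditions hold if $0<\arg E\le\pi/2$ and $0\le\arg b\le\theta$, for any fixed
$0<\theta<\pi/4$.

We now pass from negative to positive $a$ by increasing $\arg z$ from 0 to $\pi$ at fixed $u$. Along
this path $g=uz^{-2is_0}$ has modulus $|u|e^{2s_0\arg z}$. The whole path lies in the absorptive domain
if
\begin{equation}\label{eqn:q}
|u|\le q\equiv e^{-2\pi s_0}\simeq1/557 .
\end{equation}
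For such $u$, define
\begin{equation}\label{eqn:Phi}
\Phi(z)=F(-z,\,uz^{-2is_0};\chi,\psi,E),\qquad 0\le\arg z\le\pi .
\end{equation}
Equation (\ref{eqn:scaling}) with $b=e^{i\theta}$ gives the second expression
\begin{equation}\label{eqn:Phi2}
\Phi(z)=b^2F\left(-z/b,\,u(z/b)^{-2is_0};\chi_b,\psi_b,b^2E\right)
\end{equation}
for $\theta<\arg z<\pi$. Its right side is analytic and bounded on the larger sector
$\theta<\arg z<\pi+\theta$. Together the two expressions define one bounded analytic function on
$0<\arg z<\beta$, where $\beta=\pi+\theta$. Negative $a$ is an edge of this sector. Positive $a$ lies
in its interior, where by continuity $\Phi$ takes the physical value (\ref{eqn:Phi}).

The expansion on the edge determines the expansion in the interior. Let $R_M(z)$ be $\Phi(z)$ minus the
terms of Eq.~(\ref{eqn:expansion}) with $n\le M$, with $\ln z$ continued analytically. There is a
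constant $K$ such that $|R_M|\le K$ in the part of the sector with $|z|\le1$, and $|R_M|\le Kz^M$ for
$0<z\le1$. Write $\ln z=-\tau+i\vartheta$ and consider
\begin{equation}
\ln|R_M|+M\tau\,(1-\vartheta/\beta)
\end{equation}
on the half-strip $\tau>0$, $0<\vartheta<\beta$. The first term is subharmonic and the second is
harmonic. Their sum is at most $\ln K$ on all three sides and grows at most linearly with $\tau$. By the
Phragm\'en-Lindel\"of principle \cite{Ransford95}, it is at most $\ln K$ everywhere. At $\vartheta=\pi$
we obtain
\begin{equation}\label{eqn:remainder}
|R_M|\le K a^{M\theta/(\pi+\theta)},\qquad 0<a\le1 .
\end{equation}
Since $M$ is arbitrary, Eq.~(\ref{eqn:expansion}) holds to all orders for $a>0$ and every $\eta\ge0$,
with the same functions $P_n$. Their arguments on the two sides are
\begin{equation}\label{eqn:arguments}
(u,\ln z)=
\begin{cases}
\left(g|a|^{2is_0},\ \ln|a|\right), & a<0,\\
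\left(q\,g\,a^{2is_0},\ \ln a+i\pi\right), & a>0 .
\end{cases}
\end{equation}
Moreover, the coefficients of each $P_n$ are analytic for $|u|<1$. This follows because they can be
extracted from Eq.~(\ref{eqn:expansion}) one at a time, each as a uniform limit of analytic functions
of $u$.

The threshold constants are the couplings of the low-energy theory of the atoms, matched to
Eq.~(\ref{eqn:expansion}) at a momentum scale $\mu$ \cite{Braaten99}. Among them is the
momentum-independent $N$-body coupling $D_N(\mu)$. It has dimension (length)$^{3N-5}$ and contributes
$\hbar^2D_Nn^N/(N!\,m)$ to the energy density of a condensate of density $n$. For $N=3$ it is the
scattering hypervolume \cite{Tan08,Zhu17}. The matching subtracts iterations of lower-order couplings,
calculated with free propagators, and so is the same operation for either sign of $a$. It follows that
\begin{equation}\label{eqn:crossing}
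D_N(\mu)=a^{3N-5}\,d_N(u,\ln\mu z)
\end{equation}
on both sides of the resonance, with a single function $d_N$. This function is analytic for $|u|<1$ and
polynomial in its second argument. Every other coupling has the same form, with its own power of $a$.
By Eq.~(\ref{eqn:arguments}), changing $a$ from negative to positive amounts to the replacements
$\eta\to\eta+\pi s_0$ and $\ln\mu|a|\to\ln\mu|a|+i\pi$.

The logarithmic terms in $d_N$ involve only couplings of fewer than $N$ atoms. The reason is that a
diagram containing an $N$-body vertex and any other vertex is of higher order in $a$ than $D_N$ itself.

We can now relate the loss on the two sides at the same $\eta$. If all $N$ participants leave the trap,
the threshold loss coefficient of a non-degenerate gas is $L_N=-2N\hbar\im D_N/m$. For $N\ge4$, the
separation of this loss from fewer-body recombination accompanied by elastic collisions depends on $\mu$,
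and we choose $\mu=1/|a|$. Let $\varphi=s_0\ln|a/a^-|$, where $a^-<0$ is a trimer threshold, and write
\begin{equation}
L_N=\frac{\hbar a^{3N-5}}{m}\,f_N^{\pm}(\varphi),
\end{equation}
where $\pm$ is the sign of $a$. The function $\im d_N(u,0)$ is harmonic in the unit disc. For $\eta>0$,
its values on the circle $|u|=qe^{-2\eta}$ are therefore the Poisson integral of its values on
$|u|=e^{-2\eta}$. This gives our main result,
\begin{equation}\label{eqn:poisson}
f_N^+(\varphi)=\frac1\pi\int_0^\pi
\frac{(1-q^2)\,f_N^-(\varphi')\,d\varphi'}{1-2q\cos2(\varphi-\varphi')+q^2}+h_N(\varphi).
\end{equation}
The last term is $h_N=-2N\im[d_N(u,i\pi)-d_N(u,0)]$, evaluated at $u=qga^{2is_0}$. It is fixed by the
scattering of fewer than $N$ atoms.

The solved case $N=3$ provides an independent check. With $C=128\pi^2(4\pi-3\sqrt3)$, the known rates,
summed over shallow and deep dimers, are \cite{Braaten06,Macek06,Helfrich10}
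\begin{align}
f_3^-&=3C\,\frac{\coth(\pi s_0)\sinh\eta\cosh\eta}{\sin^2\varphi+\sinh^2\eta},\\
f_3^+&=3C\,\frac{\cos^2\varphi+\sinh^2\eta+\coth(\pi s_0)\sinh\eta\cosh\eta}
{\sin^2\varphi+\sinh^2(\eta+\pi s_0)} .
\end{align}
The logarithm in the energy of a dilute Bose gas corresponds to
$dD_3/d\ln\mu=64\pi(4\pi-3\sqrt3)a^4$ \cite{Wu59,Braaten99}, so that $h_3=-3C$. Our relation then
requires $f_3^+(\eta)=f_3^-(\eta+y)-3C$, where $y=\pi s_0$. The formulas above satisfy this exactly,
because
\begin{equation}
\coth y\,\sinh(\eta+y)\cosh(\eta+y)-\sinh^2(\eta+y)=\cosh^2\eta+\coth y\,\sinh\eta\cosh\eta .
\end{equation}

For $N\ge4$ there is no analytic solution, but Eq.~(\ref{eqn:crossing}) settles whether peaks can occur.
For $a>0$, every threshold coupling is analytic in the strip $|\im\ln a|<\pi+\eta/s_0$, and so are its
real and imaginary parts when continued from the real axis. A loss resonance of half-width $w$ in
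$\ln a$ corresponds to a pole at $|\im\ln a|=w$. For the atom-dimer and dimer-dimer resonances of
$^7$Li, $w$ is of order $\eta/s_0\sim0.1$. These poles are therefore absent from the collisions of free
atoms, for every $N$.

Equation (\ref{eqn:poisson}) makes this quantitative. Its kernel multiplies the harmonic
$e^{2ik\varphi}$ of $f_N^-$ by $q^{|k|}$. The integral consequently differs from a constant plus one
sinusoid by no more than
\begin{equation}\label{eqn:harmonics}
\frac{2q^2}{1-q}\,\langle|f_N^-|\rangle\simeq6.5\times10^{-6}\,\langle|f_N^-|\rangle ,
\end{equation}
where the brackets denote an average over one period. The harmonics of $h_N$ carry the same powers of
$q$. A sinusoid has one maximum for each factor of 22.7 in $a$, whereas the two four-body peaks of
Ref.~\cite{Dyke13}, at $912\,a_0$ and $1914\,a_0$, differ by a factor of 2.1. (Here $a_0$ is the Bohr
radius.)

Nor can a thermal collision energy reach a resonance above threshold. For $a>0$ and $b=e^{i\theta}$, the
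right side of Eq.~(\ref{eqn:scaling}) is analytic in $E$ for $-2\theta<\arg E<\pi-2\theta$. Letting
$\theta$ approach $\pi/4$ shows that the continuation of $F$ through the positive real axis has no pole
with positive real energy.

The three unexplained peaks thus cannot be universal recombination resonances of free atoms. This also
limits the dimer condensate mechanism \cite{Langmack13}. A dimer component that merely follows the
atoms, with a density proportional to $n^2$, is already included in the threshold couplings and cannot
generate the peaks. An independent population of real dimers, for example one left by a field ramp, is
not excluded, and neither is a non-universal resonance.

We next consider the six features that universal theory does predict. At zero range they lie at
$a_i=t_iA$, where $-A$ is the first trimer threshold. The two recombination minima have
$t_i=\lambda^{-1/2}$ and $\lambda^{1/2}$ \cite{Helfrich10}. The tetramer thresholds are 0.4254 and
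0.9125 times that of the parent trimer \cite{Deltuva12}. These two ratios were calculated without deep
dimers, but they apply for any $\eta$: a resonance is a pole at a fixed complex value of $u$, so $\eta$
changes its width and not its position.

Ji {\it et al.} \cite{Ji15} showed that, to first order in the range, the three-body parameter
$\kappa_*$ runs with the momentum scale $Q$. It is multiplied by
$1-\gamma(R_\mathrm{e}/a)\ln(Q/\kappa_*)$, where $\gamma=0.351$ and $R_\mathrm{e}$ is the effective
range. At this order $R_\mathrm{e}$ is to be evaluated on resonance, since its variation with field
contributes only at relative order $1/a^2$. There is also a non-universal factor $1-c'/a$, because the
short-range three-body physics varies with the field that tunes $a$ \cite{Ji10}.

Both factors belong to the three-body boundary condition, so they are the same whether or not a fourth
atom is present. We set $Q=1/|a|$, insert them in the zero-range condition $a\kappa_*=\text{const}$, and
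expand to first order. The result is
\begin{equation}\label{eqn:shift}
a_i=t_iA+c-\gamma R_\mathrm{e}\ln|t_i|+\delta_i ,
\end{equation}
where $c$ is common to all features and $\delta_i$ denotes the remaining first-order terms. We define
$c$ so that $\delta_i=0$ for the trimer thresholds. The numerical results of Ref.~\cite{Ji15} then give
$\delta_i=0$ for the minima and $\delta_i=0.177R_\mathrm{e}$ for the atom-dimer resonances. For a
tetramer, $\delta_i$ contains a non-logarithmic range correction and the effect of any four-body force
\cite{Bazak19}. We have not calculated these terms. Instead we test the hypothesis that they are small
compared with $c$.

A first test is provided by Deltuva's results for a separable Gaussian potential (Table I of
Ref.~\cite{Deltuva12}). The ratios of the first three trimer thresholds, 17.752 and 21.935, fix
$A=0.7540$, $c=-0.2460$, and $\gamma R_\mathrm{e}=0.1261$, in units of the magnitude of the first
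threshold. With $\delta_i=0$, Eq.~(\ref{eqn:shift}) gives 0.4590, 0.9225, 0.4400, and 0.9150 for the
ratios of the first four tetramer thresholds to those of their parent trimers. The published values are
0.4435, 0.8841, 0.4412, and 0.9162. The differences correspond to $|\delta_i/c|=0.06$, 0.16, 0.08, and
0.09, so the common shift dominates in this model.

\begin{table}
\begin{tabular}{l@{\extracolsep{18pt}}rrrr}
\hline\hline
Feature & $t_i$ & Experiment & Zero range & Eq.~(\ref{eqn:shift})\\
\hline
$a^+_1$ & $0.2099$ & $89(4)$ & $62.6$ & $89.2^\dag$\\
$a^+_2$ & $4.764$ & $1420(100)$ & $1420^\dag$ & $1396^\dag$\\
$a^-_1$ & $-1$ & $-252(10)$ & $-298.1$ & $-252.9^\dag$\\[4pt]
$a^T_{1,1}$ & $-0.4254$ & $-94(4)$ & $-126.8$ & $-91(5)$\\
$a^T_{1,2}$ & $-0.9125$ & $-236(10)$ & $-272.0$ & $-228(9)$\\
$a^T_{2,1}$ & $-9.654$ & $-4060(800)$ & $-2878$ & $-2720(80)$\\[4pt]
$[a^*_2]$ & $1.065$ & $421(20)$ & $317.5$ & $336(9)$\\
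$[a^*_{2,1}]$ & $2.339$ & $912(50)$ & $697.3$ & $702(19)$\\
$[a^*_{2,2}]$ & $7.226$ & $1914(200)$ & $2154$ & $2100(60)$\\
\hline\hline
\end{tabular}
\caption{Positions of the $^7$Li features in units of $a_0$. The experimental and zero-range columns are
from Ref.~\cite{Dyke13}. Recombination minima are denoted $a^+$, trimer thresholds $a^-$, and tetramer
thresholds $a^T$. A dagger marks a feature used as input. The uncertainties in the last column are
propagated from the fit and do not include omitted terms in the theory. The bracketed rows compare the
three unexplained peaks with the positions of the atom-dimer and dimer-dimer resonances, which do not
appear in the recombination of free atoms. We set $\delta_i=0$ for all four-body
entries.\label{table:Efimov}}
\end{table}

For $^7$Li we use $R_\mathrm{e}=-6.2\,a_0$ \cite{Dyke13} and treat the quoted uncertainties as
independent. A weighted least-squares fit of Eq.~(\ref{eqn:shift}) to the three-body features $a^+_1$,
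$a^+_2$, and $a^-_1$ gives
\begin{equation}\label{eqn:fit}
A=286(8)\,a_0,\qquad c=33(4)\,a_0 ,
\end{equation}
with $\chi^2=0.07$ for one degree of freedom. The shift has a natural size, as the van der Waals radius
is $32.5\,a_0$. It is about ten times the logarithmic term for these features. A substitution based only
on the two-body effective range, such as that tried in Ref.~\cite{Dyke13}, does not determine it.

The resulting predictions are shown in Table~\ref{table:Efimov}. No four-body datum has been used. The
discrepancies for $a^T_{1,1}$ and $a^T_{1,2}$ fall from 35\% and 15\% of the measured values to 3.5\%
and 3.3\%. Equivalently, the data give $\delta_i=-3(7)\,a_0$ and $-8(13)\,a_0$, with no evidence for a
four-body parameter. The poorly located feature $a^T_{2,1}$ is not improved, and lies 1.7 standard
deviations from the prediction.

A fit to all six features gives $A=290(6)\,a_0$ and $c=32(3)\,a_0$, with $\chi^2=3.1$ for four degrees
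of freedom. The best zero-range fit has $\chi^2=99$ for five. In contrast, the shift does not bring two
of the three bracketed peaks into agreement. Each remains nearly four standard deviations from the
resonance with which it was tentatively associated.

The comparison can also be made without calibrating the resonance. Through first order, $a$ is a
fractional linear function of the field $B$, and the function used in Ref.~\cite{Dyke13} is exactly of
this form. The map $t\mapsto tA+c$ is fractional linear as well. Such maps preserve cross ratios, so the
fields of four features should satisfy
\begin{equation}\label{eqn:cross}
\frac{(B^+_1-B^T_{1,1})(B^+_2-B^-_1)}{(B^+_1-B^-_1)(B^+_2-B^T_{1,1})}
=\frac{(\lambda^{-1/2}+0.4254)(\lambda^{1/2}+1)}{(\lambda^{-1/2}+1)(\lambda^{1/2}+0.4254)}=0.583
\end{equation}
when $\delta_i=0$. The logarithmic term changes this number by less than 0.001. The left side does not
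depend on the position, width, or background scattering length of the resonance, nor on any offset or
scale error in $B$. It equals the cross ratio of the corresponding experimental entries in
Table~\ref{table:Efimov}, which is $0.593(19)$.

These results have limits. Equation (\ref{eqn:poisson}) belongs to the zero-range theory and rests on
properties (i) and (ii). The shift $c$ only changes the relation between $u$ and $a$, so it cannot
create a peak, but we have not extended the derivation to the other range corrections. At the three peaks
in question $|R_\mathrm{e}(B)/a|$ is below 0.1. Equation (\ref{eqn:shift}) is a first-order result,
while $|R_\mathrm{e}(B)/a|$ exceeds one at $a^+_1$ and $a^T_{1,1}$ \cite{Dyke13}. The agreement there is
better than the expansion guarantees, and the smallness of $\delta_i$ is an empirical finding.

In summary, universality across a Feshbach resonance takes an explicit form for any number of bosons.
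Apart from fewer-body terms, the threshold loss for $a>0$ is that for $a<0$ with its $k$th log-periodic
harmonic reduced by a factor of $557^k$. Three of the nine $^7$Li features therefore cannot be universal
recombination resonances of free atoms. Of the other six, the five that are precisely located agree with
theory to better than 4\% once a single shift is included. A measurement of the three peaks for
different field ramps could show whether they come from a population of real dimers.

\end{document}
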